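\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tGL}{\widetilde{\mathrm{GL}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\We}{\mathrm{W}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\angles}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
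\newtheorem{remark}[proposition]{Remark}

\title{On the twisted character relations for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a quasisplit unitary group in $n$ variables over a $p$-adic field, and let $\theta$ be its pinned outer automorphism. The twisted space $G\theta$ is the outer form of the space of non-degenerate bilinear forms. Its endoscopic transfers live on products of a classical group and a general spin group. We prove the twisted endoscopic character relations for $G\theta$, each up to a nonzero constant, for all elliptic endoscopic data, all tempered parameters, all $n$ and all $p$. It follows that the functorial transfer from these groups to the discrete series of $G$ is detected by an elliptic pairing of characters, in the manner proposed by Goldberg and Shahidi.
\end{abstract}

\tableofcontents

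\section{Introduction}
\paragraph{History}
The work of Goldberg and Shahidi \cite{GS98} on residues of intertwining operators produced an integral which pairs a character of $\SO(2n)$ with a twisted character of $\GL(2n)$. They proposed to take its nonvanishing as the definition of functorial transfer. W.-W.~Li \cite{Li13} showed that this definition agrees with Arthur's for supercuspidal representations of orthogonal type. His proof turns Arthur's twisted character relation into an identity between character values, computes the transfer factor, and applies the orthogonality relations.

A definition of this kind makes sense for any twisted space, and it is justified as soon as the twisted character relations are known. These relations belong to the program of Kottwitz and Shelstad \cite{KS99}, and Kaletha \cite{Ka22} has given them a precise conjectural form. For real groups, see \cite{Me16,KM26}. Over $p$-adic fields, three families of classical groups have outer automorphisms: the general linear, the even orthogonal and the unitary groups. Arthur treated the first two in \cite[Theorems 2.2.1 and 2.2.4]{Ar13}. Among later results we mention those of Oi \cite{Oi26} on toral supercuspidal packets, and of Takanashi \cite{Ta26} on triality. To our knowledge, the relations for twisted unitary groups have remained open. They are different from Mok's relations \cite{Mok15}, in which the unitary group is on the endoscopic side.

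\paragraph{Goal of this article}
Let $E/F$ be a quadratic extension of $p$-adic fields, with quadratic character $\eta$. Let $G=\U(n)$ be the quasisplit unitary group, $\tilde G=G\theta$, and $b=(-1)^{n-1}$. The tempered parameters of the elliptic endoscopic data of $\tilde G$ are pairs $\alpha=(\alpha^+,\alpha^-)$ of representations of the Weil-Deligne group of $F$, of total dimension $n$. Here $\alpha^+$ preserves a bilinear form of sign $b$, and $\alpha^-$ preserves a form of sign $-b$ up to the multiplier $\eta$. Restricting $\alpha^+\oplus\alpha^-$ to $E$ gives a parameter $\phi$ of $G$. Our main result, Theorem \ref{thm:main}, is the identity
\begin{equation}\label{eq:intro}
\sum_{\gamma=(\gamma^+,\gamma^-)}\Delta(\gamma,\delta)\,S(\alpha^+,\gamma^+)\,S(\alpha^-,\gamma^-)
= c(\alpha)\sum_{\substack{\sigma\in\Pi_\phi\\ \sigma\circ\theta\simeq\sigma}}\angles{\alpha,\sigma}\,I(\tilde\sigma,\delta),\qquad c(\alpha)\neq0,
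\end{equation}
for very regular $\delta\in\tilde G(F)$, where
\begin{itemize}
\item $S(\alpha^\pm,\cdot)$ are the normalized stable characters of the two endoscopic factors;
\item $I(\tilde\sigma,\cdot)$ are the normalized twisted characters of the $\theta$-stable members of Mok's packet $\Pi_\phi$;
\item $\angles{\alpha,\sigma}=\pm1$ is read off from Mok's label of $\sigma$ by the rule \eqref{eq:pairing}.
\end{itemize}
A single normalization of the extensions $\tilde\sigma$ works for all $\alpha$ of a given discriminant. For odd $n$, this covers every endoscopic datum up to equivalence. When $\alpha^-=0$, we obtain a characterization by characters of the transfers from $\SO(2m+1)$ to $\U(2m)$ and from $\Sp(2m)$ to $\U(2m+1)$. The analogue of the Goldberg-Shahidi criterion is Corollary \ref{cor:pairing}.

The theorem falls short of Kaletha's conjecture in its normalizations. We do not compute $c(\alpha)$, nor do we show that our $\tilde\sigma$ are representations of the group $G(F)\rtimes\angles{\theta}$. For even $n$ a parameter $\phi$ may admit two discriminants, and we do not compute the signs relating the two normalizations.

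The proof is global, and it has to deal with three difficulties.
\begin{enumerate}
\item The factor attached to $\alpha^-$ is a general spin group with central character $\eta$. We use no endoscopic classification for such groups. The part of their stable trace formula that we need is extracted from twisted $\GL(m)$.
\item Many pairs $\alpha$ give the same $\phi$, so Hecke eigenvalues do not separate them. We regard the twisted trace formula as an identity between tensors, with one index for each of several places. By Mok's multiplicity formula, one side is the structure tensor of a twisted group algebra. The other side writes it as a sum of the least possible number of decomposable tensors. Such a decomposition is unique, and this forces a character table to appear.
\item The rows of that table must be matched with the pairs $\alpha$. For this we insert places at which two prescribed pairs have proportional transfers.
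\end{enumerate}
The passage from global to local identities follows the pattern of \cite[Chapter 6]{Ar13}. Globalization by a simple twisted trace formula appears in \cite{CC09}. The stable characters of general spin groups were studied by M\oe glin \cite{Moe14}. Lemma \ref{lem:tensor} is a variant of the classical uniqueness of decompositions of three-way arrays, due to Jennrich and Kruskal \cite{Kr77}.

\paragraph{Structure of this article}
After fixing conventions in \S\ref{sec:not}, we describe the endoscopic data of $\tilde G$ and the geometric transfer in \S\ref{sec:endo}. In \S\ref{sec:par} we classify the pairs $\alpha$ above a given $\phi$ and study parabolic induction. The global parameter is built in \S\ref{sec:glob}. The comparison of trace formulas and the main theorem occupy \S\ref{sec:main}.

\section{Notations and conventions}\label{sec:not}
\paragraph{Parameters}
The field $F$ is non-archimedean local of characteristic zero, with Weil group $\We_F$, and $E/F$ is a quadratic extension with character $\eta$. Number fields and global objects carry a dot. We write $x\doteq y$ when $x$ is a nonzero scalar multiple of $y$.

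A \emph{parameter} of $F$ is a finite-dimensional unitary representation $\psi$ of $\WD_F=\We_F\times\SU(2)$. We denote by $\pi_\psi$ the corresponding tempered representation of a general linear group, and by $\psi_E$ the restriction of $\psi$ to $\WD_E$. The irreducible representation of $\SU(2)$ of dimension $m$ is $[m]$. For a parameter $\Xi$ of $E$, we write $\Xi^c$ for its Galois conjugate and $\Ind\,\Xi$ for the induced parameter of $F$. Conjugate-selfdual parameters and their signs are as in \cite[\S3]{GGP12}.

Let $\epsilon=\pm1$ and $\omega\in\{1,\eta\}$. We say that $\psi$ is \emph{$\omega$-selfdual} if $\psi^\vee\omega\simeq\psi$. It has \emph{type} $(\epsilon,\omega)$ if it carries a non-degenerate $\epsilon$-symmetric bilinear form which $\WD_F$ multiplies by $\omega$. When $\epsilon=1$, its \emph{discriminant} is $\det\psi\cdot\omega^{\lfloor\dim\psi/2\rfloor}$. Given $n$, put
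\[ b=(-1)^{n-1},\qquad t_+=(b,\omega_+)=(b,1),\qquad t_-=(-b,\omega_-)=(-b,\eta). \]
Exactly one of these two types is orthogonal. We shall use two elementary facts.
\begin{itemize}
\item If $\psi$ has type $(\epsilon,\omega)$, with form $B$, and $s\in\We_F\smallsetminus\We_E$, then $B(x,s^{-1}y)$ makes $\psi_E$ conjugate-selfdual of sign $\epsilon\omega(s)$. This sign is $b$ exactly for the types $t_\pm$.
\item If $\Xi$ is conjugate-selfdual of sign $b$, then $\Ind\,\Xi$ has both types $t_+$ and $t_-$.
\end{itemize}

\paragraph{Twisted spaces}
We use Labesse's twisted spaces, as presented in \cite[\S3]{Li13} and \cite[Chapter I]{MW16}. The second reference also allows a character $\omega$ of the underlying group. An irreducible representation $\pi$ which is stable under the twist extends to a representation $\tilde\pi$ of the twisted space. The extension and its character $\Theta_{\tilde\pi}$ are unique up to a scalar. Transfer factors will also be taken up to a scalar.

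Twisted characters of distinct representations are linearly independent. They are locally integrable \cite{Cl87}, so they stay independent on any invariant open subset of full measure. We need the following consequences of the twisted local trace formula \cite[\S7]{MW18}.
\begin{itemize}
\item For the elliptic inner product, the twisted character of a square-integrable representation has nonzero norm. It is orthogonal to that of every other irreducible tempered representation.
\item An elliptic tempered representation $\tilde\pi$ of a twisted general linear group has a \emph{pseudo-coefficient}. This is a cuspidal test function on which $\Theta_{\tilde\pi}$ is the only nonzero irreducible tempered twisted character. Here $\pi$ is elliptic when its parameter is a sum of distinct irreducible parameters, each stable under the twist.
\end{itemize}
We use \cite{Ar13,Mok15,MW16} freely. The results on which they were conditional are supplied by \cite{AGIKMS,HD26}.

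\section{Twisted endoscopy for $\U(n)$}\label{sec:endo}
\subsection{The twisted spaces and their elliptic endoscopic data}
This subsection applies to local fields and to number fields.

\paragraph{General linear groups}
Let $\tGL(m)$ be the space of non-degenerate bilinear forms on $F^m$, together with the character $\omega\circ\det$. We always take $m$ even when $\omega=\eta$. The elliptic endoscopic data of $(\tGL(m),\omega)$ are indexed by triples $(m_O,m_S,\chi)$, as in \cite[\S1.2]{Ar13} and \cite{Moe14}. Here $m_O+m_S=m$ with $m_S$ even, and $\chi^2=1$. One has $\chi=1$ if $m_O=0$, and $\chi\neq1$ if $m_O=2$. A parameter of the datum consists of one parameter of type $(1,\omega)$, dimension $m_O$ and discriminant $\chi$, and one of type $(-1,\omega)$ and dimension $m_S$. The datum is \emph{simple} if $m_Om_S=0$. Its group $H$ is then $\SO(m+1)$, $\Sp(m-1)$ or a quasisplit $\SO(m)$. Over a local field we also allow the non-elliptic case $m_O=2$, $\chi=1$.

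When $\omega=\eta$, we take the general spin group as the auxiliary extension of $H$, with the tautological embedding into its $L$-group. A function on $H(F)$ then means a function on this extension with central character $\eta$. If $\eta=\mu^2$, twisting by $\mu\circ\det$ reduces the whole theory to the case $\omega=1$.

We also use the space $\tGL_E(m)$ of non-degenerate sesquilinear forms. Its elliptic endoscopic data are indexed by the dimensions of the two parts, of sign $+$ and of sign $-$, of a conjugate-selfdual parameter \cite[\S2.4]{Mok15}.

\paragraph{Unitary groups}
Let $J_n$ be the antidiagonal matrix with entries $1,-1,1,\ldots$, and put
\[ G(F)=\{g\in\GL(n,E):{}^t\bar gJ_ng=J_n\},\qquad \theta(g)=\bar g,\qquad \tilde G=G\theta. \]
The automorphism $\theta$ fixes an $F$-pinning. Over $E$, the space $\tilde G$ becomes $\tGL(n)$.

\begin{lemma}\label{lem:data}
Every elliptic endoscopic datum of $\tilde G$ is given by a triple $(n^+,n^-,\chi)$, with $n^++n^-=n$, $n^-$ even and $\chi^2=1$. It has the following properties.
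\begin{enumerate}
\item Its group is $G'=G^+\times G^-$, where $G^\pm$ is the simple endoscopic group of $(\tGL(n^\pm),\omega_\pm)$ of type $t_\pm$, and the datum of orthogonal type has discriminant $\chi$.
\item A parameter $(\alpha^+,\alpha^-)$ of the datum is sent to the parameter $(\alpha^+\oplus\alpha^-)_E$ of $G$.
\item Conjugation by the scalar $\sqrt{-1}\in\hat G$ is an equivalence of data which acts on parameters by $(\alpha^+,\alpha^-)\mapsto(\alpha^+\eta,\alpha^-\eta)$. For odd $n$ it replaces $\chi$ by $\chi\eta$. For even $n$ it is an automorphism of the datum.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $W=\C^n\oplus(\C^n)^\vee$ its hyperbolic $b$-symmetric form. Let $e$ act by $1$ on the first summand and by $-1$ on the second. The isometries of $W$ which preserve or exchange the summands form the group $\hat G\rtimes\angles{\hat\theta}$. Hence ${}^LG$ is the group of pairs $(g,w)$, with $g$ an isometry and $w\in\We_F$, such that $geg^{-1}=\eta(w)e$.

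The semisimple element $\tilde s$ of a datum is an isometry anticommuting with $e$. After conjugation by a scalar, the subgroup $\mathcal G'\subset{}^LG$ of the datum commutes with $\tilde s$. In the global case this uses $\ker^1(\We_F,Z(\hat G))=1$. The eigenspaces of $\tilde s$ satisfy $eW_\lambda=W_{-\lambda}$, and $W_\lambda$ is dual to $W_{1/\lambda}$. An eigenvalue with $\lambda^4\neq1$ gives a central torus of $\hat G'$ commuting with $\mathcal G'$, which ellipticity excludes. Thus, with $i=\sqrt{-1}$,
\[ W=W_1\oplus W_{-1}\oplus W_i\oplus W_{-i}. \]
The form $\angles{x,y}$ on $W_1$ has sign $b$, and the form $\angles{x,ey}$ on $W_i$ has sign $-b$. Both are non-degenerate. Put $n^+=\dim W_1$ and $n^-=\dim W_i$; then $n^-$ is even for either parity of $n$.

Restriction identifies the centralizer of $\tilde s$ in ${}^LG$ with the group of triples $(g^+,g^-,w)$, where $g^+$ is an isometry of $W_1$ and $g^-$ is a similitude of $W_i$ with multiplier $\eta(w)$. The subgroup $\mathcal G'$ is cut out by prescribing the discriminant $\chi(w)$ of the orthogonal component. This gives (1). The projection $W_1\oplus W_i\to\C^n$ is an isomorphism, equivariant for the elements above $\We_E$, which gives (2). Finally, the scalar $i\in\hat G$ acts on $W$ as $ie$. Conjugation by it sends $\tilde s$ to $-\tilde s$ and $(g,w)$ to $(\eta(w)g,w)$, which gives (3).
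\end{proof}

\subsection{Geometric transfer}\label{sec:transfer}
Call $\delta\in\tilde G(F)$ \emph{very regular} if $\delta^2$ has distinct eigenvalues. For a form $\delta$ in $\tGL(m)$ or $\tGL_E(m)$, impose the same condition on ${}^t\delta^{-1}\delta$ or ${}^t\bar\delta^{-1}\delta$. An element of an endoscopic group is very regular if it is a norm of such an element.

A function of stable classes in an endoscopic group is \emph{symmetric} if it is invariant under the pinned outer automorphism of the even orthogonal factor. The condition is empty if there is no such factor. Let $\mathcal S(H)$ be the space of symmetric stable orbital integrals of test functions with very regular support. We recall the properties of the transfer $f\mapsto f^H$ that we need.

\begin{enumerate}
\item[(T1)] All transfers are symmetric. Indeed, the outer automorphism comes from an element of the dual group which centralizes $\tilde s$ and respects the auxiliary embedding. It therefore preserves the transfer factor normalized by a pinning \cite[\S5.3]{KS99}. In particular, if $f\in C_c^\infty(\tilde G(F))$ has very regular support, then $f^{G'}\in\mathcal S(G^+)\otimes\mathcal S(G^-)$.

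\item[(T2)] Let $H$ be simple for $(\tGL(m),\omega)$. Every element of $\mathcal S(H)$ is the transfer of a function with very regular support, because the norms in $H$ of a very regular class form a single orbit of the outer automorphism \cite[\S\S4.2--4.3]{Li13}. If $\omega=1$, every symmetric stable orbital integral is a transfer, over any local field of characteristic zero \cite[Corollary 2.1.2]{Ar13}.

\item[(T3)] For a twisted general linear group, transfer identifies the orbital integrals of cuspidal functions with the orthogonal sum, over the elliptic data, of the symmetric cuspidal stable orbital integrals \cite[I.4.12, I.4.17]{MW16}. This respects very regular supports. Call a cuspidal function \emph{pure for $H$} if its transfers to the other elliptic data vanish. By orthogonality, if $\tilde\pi$ is elliptic and $\Theta_{\tilde\pi}$ is a transfer from $H$, then its pseudo-coefficient $f$ is pure for $H$ and $f^H\neq0$.

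\item[(T4)] Let $n$ be even. Let $\kappa$ be the character of $G'(F)$ attached to the cocycle $\eta:\We_F\to\{\pm1\}\subset Z(\hat G')$. The automorphism in Lemma \ref{lem:data} (3) multiplies test functions by a constant multiple of $\kappa$, and it fixes transfers \cite[I.2.6]{MW16}. Hence $\kappa f^{G'}=\pm f^{G'}$, with a sign independent of $f$.
\end{enumerate}

By \cite[Theorem 2.2.1]{Ar13} and \cite[Theorem 3.2.1]{Mok15}, the last assertion of (T3) applies to every elliptic $\tilde\pi$ when $\omega$ is a square, and also for $\tGL_E(m)$. The datum $H$ is then the one determined by the parameter of $\pi$.

\section{Tempered parameters and their descents}\label{sec:par}
\subsection{Mok's packets}
A tempered parameter of $G$ is an $n$-dimensional parameter $\phi$ of $E$ which is conjugate-selfdual of sign $b$. An irreducible constituent $\Xi$ of $\phi$ is \emph{good} if it is itself conjugate-selfdual of sign $b$. The component group $A_\phi$ is the $\Ft$-vector space with a basis $x_\Xi$ indexed by the good constituents. It contains the element $z_\phi=\sum\mathrm{mult}(\Xi,\phi)\,x_\Xi$.

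Fix a $\theta$-stable Whittaker datum. By \cite[Theorem 2.5.1]{Mok15}, there is a bijection $\sigma\mapsto\rho_\sigma$ from $\Pi_\phi$ to the characters of $A_\phi$ trivial on $z_\phi$. Suppose $\phi=\Xi\oplus\phi_0\oplus\Xi^{c\vee}$, where $\Xi$ has no good constituent. Then parabolic induction from $\pi_\Xi\boxtimes\sigma_0$ is a bijection $\Pi_{\phi_0}\to\Pi_\phi$ which preserves labels; see \cite[\S2.5]{GI16}.

The packets and labels are characterized by Mok's character identities, which are compatible with pinned automorphisms. Hence $\sigma\circ\theta\in\Pi_{\phi^\vee}$ and $\rho_{\sigma\circ\theta}(x_{\Xi^\vee})=\rho_\sigma(x_\Xi)$.

Now let $\phi$ be selfdual. Let $O_\phi$ be the set of orbits $o=\{\Xi,\Xi^\vee\}$ of good constituents, and let $\Pi_\phi^\theta$ be the set of $\theta$-stable members of $\Pi_\phi$. Then $\sigma\in\Pi_\phi^\theta$ if and only if $\rho_\sigma(x_\Xi)$ depends only on the orbit $o$ of $\Xi$. We denote this sign by $\rho_\sigma(o)$.

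\subsection{Descents}
\begin{definition}
A \emph{descent} of $\phi$ is a pair $\alpha=(\alpha^+,\alpha^-)$ of parameters of $F$, of types $t_+$ and $t_-$, such that $(\alpha^+\oplus\alpha^-)_E\simeq\phi$. We call $\alpha^\pm$ its two \emph{sides}. Its discriminant $\disc\,\alpha$ is that of its orthogonal side.
\end{definition}

An \emph{atom} is an irreducible parameter $\psi$ together with a sign $\pm$, its side, such that $\psi$ has type $t_\pm$. Since $\psi_E$ is selfdual, there are three kinds.
\begin{enumerate}
\item[I.] The restriction $\psi_E=\Xi$ is irreducible, hence selfdual and good. Each such $\Xi$ lies under exactly two atoms, $\psi$ and $\psi\eta$, which have the same side.
\item[II.] One has $\psi=\Ind\,\Xi$, with $\Xi$ good and not selfdual. Each such orbit $\{\Xi,\Xi^\vee\}$ lies under exactly two atoms, namely $\psi$ with either side.
\item[III.] One has $\psi=\Ind\,\Xi$, with $\Xi$ selfdual and $\Xi^c\not\simeq\Xi$. Then $\Xi$ is not good. For either multiplier, the invariant form on $\psi$ has the sign of the selfduality of $\Xi$. So each such $\Xi$ lies under exactly one atom.
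\end{enumerate}
Thus there are two atoms above each $o\in O_\phi$. Choose one of them, and let $m_o(\alpha)\in\Ft$ be its multiplicity in the corresponding side of $\alpha$. Write $m(\alpha)=(m_o(\alpha))_o$, and put
\begin{equation}\label{eq:pairing}
\angles{\alpha,\sigma}=\prod_{o\in O_\phi}\rho_\sigma(o)^{m_o(\alpha)},\qquad\sigma\in\Pi_\phi^\theta .
\end{equation}
A change of the chosen atoms multiplies this by a sign depending only on $\sigma$.

\begin{remark}
A descent is the same as a conjugacy class of elements $\tilde s\in\hat G\hat\theta$ which centralize $\phi$ and satisfy $\tilde s^4=1$. Multiplying the component of $\tilde s$ by $x_\Xi$ changes $m_o$ for the orbit $o$ of $\Xi$, and no other. Hence, up to a scalar, \eqref{eq:pairing} is the value at $\tilde s$ of an extension of $\rho_\sigma$ to the twisted centralizer. This is the coefficient predicted in \cite{Ka22}.
\end{remark}

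A \emph{hyperbolic piece} on the side $\pm$ is a parameter $\tau\oplus\tau^\vee\omega_\pm$. In a parameter of a given type, the irreducible constituents which are not of that type occur in hyperbolic pieces. Hence every descent $\alpha$ is the sum of hyperbolic pieces and of $\alpha_\red$, the sum of the atoms which occur in $\alpha$ with odd multiplicity. Hyperbolic pieces do not change $m(\alpha)$ or $\disc\,\alpha$.

\subsection{Stable characters and parabolic induction}
Let $\psi$ be a side of a descent, and let $H$ be the corresponding simple endoscopic group. A \emph{stable character} of $\psi$ is a linear form $S_\psi$ on $\mathcal S(H)$ such that
\begin{equation}\label{eq:stable}
S_\psi(f^H)=\Theta_{\tilde\pi_\psi}(f)
\end{equation}
for all $f$ with very regular support. By (T2) it is unique if it exists, and it is given by a function $S(\psi,\cdot)$ on very regular classes. On the side $+$ it is Arthur's stable character of the packet of $\psi$. On the side $-$, the relation \eqref{eq:stable} is the one used by M\oe glin \cite{Moe14}. The existence in all cases will be recovered in Corollary \ref{cor:exist}.

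When both sides of $\alpha$ have stable characters, we put
\[ D_\alpha(f)=(S_{\alpha^+}\otimes S_{\alpha^-})(f^{G'}) \]
for $f\in C_c^\infty(\tilde G(F))$ with very regular support, and we say that $D_\alpha$ is defined.

\begin{lemma}\label{lem:ind}
Let $\alpha$ be obtained from $\alpha_0$ by adding a hyperbolic piece $\tau\oplus\tau^\vee\omega_\pm$ to one side, and put $k=\dim\tau$. If $D_{\alpha_0}$ is defined, so is $D_\alpha$, and
\[ D_\alpha\doteq\Ind_{\tilde M}^{\tilde G}\bigl(\Theta_{\tilde\pi_{\tau_E}}\otimes D_{\alpha_0}\bigr),\qquad \tilde M=\bigl(\GL(k,E)\times\U(n-2k)\bigr)\theta . \]
\end{lemma}
\begin{proof}
Transfer commutes with constant terms \cite[I.3.3]{MW16}. Apply this first to $\tGL(n^\pm)$, where $\tilde\pi_{\alpha^\pm}$ is parabolically induced. It shows that $S_{\alpha^\pm}$ exists and is induced from $\Theta_{\pi_\tau}\otimes S_{\alpha_0^\pm}$.

Apply it next to $\tilde G$. The Levi subgroup $\GL(k)\times G'_0$ of $G'$ is endoscopic for $\tilde M$. On $\GL(k,E)$ the automorphism $\theta$ is Galois conjugation, and for either side the datum $\GL(k)$ is that of quadratic base change. By the Shintani identity \cite[Chapter 1, Theorem 6.2]{AC89}, the transfer of $\Theta_{\pi_\tau}$ is a nonzero multiple of $\Theta_{\tilde\pi_{\tau_E}}$.
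\end{proof}

\begin{corollary}\label{cor:same}
Let $\alpha,\alpha'$ be descents of $\phi$ with $m(\alpha)=m(\alpha')$. Then $\alpha_\red=\alpha'_\red$. If $D_{\alpha_\red}$ is defined, then $D_\alpha\doteq D_{\alpha'}$.
\end{corollary}
\begin{proof}
If $\Xi$ lies under an atom, every hyperbolic piece contributes evenly to $\mathrm{mult}(\Xi,\phi)$. So $\phi$ determines the parity of the total multiplicity of the atoms above $\Xi$. Together with $m(\alpha)$, this determines $\alpha_\red$.

Write the rest of $\alpha$ as a sum of hyperbolic pieces with $\tau$ irreducible. Each $\tau_E$ is the sum of one Galois orbit of irreducible parameters. Hence the multiset of unordered pairs $\{\tau_E,\tau_E^\vee\}$ is determined by $\phi$ and $\alpha_\red$. We may exchange $\tau$ with $\tau^\vee\omega_\pm$, so we can arrange that $\alpha$ and $\alpha'$ give the same list of parameters $\tau_E$. Now apply Lemma \ref{lem:ind} repeatedly.
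\end{proof}

\section{Globalization}\label{sec:glob}
\subsection{The stable trace formula}
Consider one of our twisted spaces over a number field $\dot F$. A \emph{Hecke class} $c$ is a family of Satake parameters, taken up to finitely many places, together with an infinitesimal character. The discrete part of the twisted trace formula splits according to Hecke classes, and its stabilization \cite[X.8.1]{MW16} reads
\begin{equation}\label{eq:STF}
I_c(f)=\sum_H\iota(H)\,S^H_c(f^H),\qquad\iota(H)>0 .
\end{equation}
Here $H$ runs over the elliptic endoscopic data, and $S^H_c$ collects the terms of the stable discrete trace formula whose class maps to $c$.

For a twisted general linear group, the classification of isobaric representations gives the following description \cite[\S\S1.3, 3.4]{Ar13}. If $I_c\neq0$, then $c$ is the class of a unique representation $\dot\psi$ unitarily induced from the discrete spectrum of a Levi subgroup. This representation is irreducible and stable under the twist, and
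\begin{equation}\label{eq:GL}
I_c(f)\doteq\prod_v\Theta_{\tilde{\dot\psi}_v}(f_v).
\end{equation}

Let $u$ be a finite place, non-split in the case of $\tGL_{\dot E}(m)$. If $f_u$ is pure for the elliptic datum $H_u$ and $S^H_c\neq0$, then
\begin{equation}\label{eq:pure}
I_c(f)=\iota(H)\,S_c^H(f^H).
\end{equation}
Indeed, $f_u$ removes the data whose pair of dimensions differs from that of $H$. In the case of $\tGL(m)$, the discriminant is then determined by $\det c$.

\subsection{Cusp forms with prescribed components}
\begin{lemma}\label{lem:glob}
Let $H$ be an elliptic datum of a twisted general linear group over $\dot F$. For $v$ in a finite set $\Sigma$ of finite places, let $\tilde\pi_v$ be elliptic tempered, with pseudo-coefficient $f_v$. Assume that
\begin{itemize}
\item $f_v^H\neq0$ for all $v\in\Sigma$, and some $\pi_v$ is square-integrable;
\item at some $u_0\in\Sigma$, the function $f_{u_0}$ is pure for $H$ and the parameter of $\pi_{u_0}$ is trivial on $\SU(2)$;
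\item in the case of $\tGL_{\dot E}(m)$, the places of $\Sigma$ do not split in $\dot E$.
\end{itemize}
Then there is a cuspidal representation, stable under the twist, with component $\pi_v$ at each $v\in\Sigma$.
\end{lemma}
\begin{proof}
Choose a finite place $w\notin\Sigma$ at which $H$ is elliptic. By weak approximation, there is a very regular $\gamma_0\in H(\dot F)$ which is elliptic at $w$ and satisfies $f_v^H(\gamma_0)\neq0$ for $v\in\Sigma$. It is a norm at every place, by Hilbert's Theorem 90. So we can choose $f_v$ for $v\notin\Sigma\cup\{w\}$, almost all of them units, with $f_v^H(\gamma_0)\neq0$.

By (T3), we can take $f_w^H$ nonzero at $\gamma_0$ and supported in a small neighbourhood of $\gamma_0$ and its outer conjugate. Now $f^H$ is cuspidal at two places and has strongly regular elliptic support at $w$. The geometric side of the stable trace formula of $H$ is therefore a positive multiple of $\sum_\gamma f^H(\gamma)$, a finite sum over elliptic stable classes. After shrinking the neighbourhood, only $\gamma_0$ and its outer conjugate contribute, and their contributions are equal by (T1). Hence $S^H_c(f^H)\neq0$ for some $c$. By \eqref{eq:pure} and \eqref{eq:GL}, we get $\dot\psi$ with $\Theta_{\tilde{\dot\psi}_v}(f_v)\neq0$ for all $v\in\Sigma$.

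Expand the twisted character at $u_0$ in twisted standard characters. The non-tempered ones are properly induced, so they vanish on cuspidal functions. Thus $\dot\psi_{u_0}$ has the supercuspidal support of $\pi_{u_0}$, and so equals $\pi_{u_0}$. Since this component is generic, $\dot\psi$ is induced from cuspidal representations and all its components are generic. A generic representation is its own standard module. It follows that $\dot\psi_v$ is tempered for $v\in\Sigma$, hence equal to $\pi_v$. One of these is square-integrable, so $\dot\psi$ is cuspidal.
\end{proof}

\paragraph{An auxiliary local field}
Fix a $2$-adic field $F_*$ with at least $2n+2$ characters of order dividing $2$. Let $E_*/F_*$ be the unramified quadratic extension. Its character is a square $\mu_*^2$. The following parameters are available.
\begin{enumerate}
\item[(a)] For each type, there are infinitely many two-dimensional representations of $\We_{F_*}$ whose restrictions to $E_*$ are irreducible and distinct. To get them, induce highly ramified conjugate-selfdual characters from a ramified quadratic extension, and twist by $\mu_*$ if necessary.
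\item[(b)] For each type $(\epsilon,\omega)$ and each $m$, even if $\epsilon=-1$, there are at least $n+1$ parameters of dimension $m$ whose restrictions to $E_*$ are irreducible and distinct. Up to $\mu_*$, take $\chi\otimes[m]$ with $\chi^2=1$, or $\tau\otimes[m/2]$ with $\tau$ as in (a).
\item[(c)] For each $m$, there are infinitely many irreducible parameters of $E_*$ of dimension $m$ which are conjugate-selfdual of sign $b$ and not selfdual. Take $\nu\otimes[m]$ for suitable characters $\nu$.
\end{enumerate}
By Krasner's lemma, there are number fields having $F$ and any given number of copies of $F_*$ among their completions. Quadratic characters can be prescribed at these places by weak approximation.

\begin{lemma}\label{lem:parity}
Let $\psi$ be an atom of side $-$, of kind I or III, and of even dimension $m$. The pseudo-coefficient of $\tilde\pi_\psi$ has a nonzero transfer to a simple datum of type $t_-$.
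\end{lemma}
\begin{proof}
By (T3), it has a nonzero transfer to some elliptic datum $(m_O,m_S,\chi)$. Choose $\dot E/\dot F$ with completion $E/F$ at $v_0$ and $E_*/F_*$ at $u_0$. At $u_0$, take the sum of $m_O/2$ parameters of type $(1,\eta)$ and $m_S/2$ of type $(-1,\eta)$, all from (a) and with distinct restrictions. Choose a global datum which localizes to the data at $v_0$ and $u_0$. Lemma \ref{lem:glob} gives an $\dot\eta$-selfdual cuspidal representation $\dot\psi$ with these two components.

The component at $u_0$ shows that $\dot\psi\not\simeq\dot\psi\dot\eta$. So the base change of $\dot\psi$ to $\dot E$ is cuspidal and selfdual. By \cite[Theorem 1.4.2]{Ar13}, all its local parameters carry invariant forms of one and the same sign $\epsilon$. At $u_0$ and $v_0$, these parameters are sums of distinct irreducible selfdual parameters, so every summand has sign $\epsilon$. At $u_0$, this says that the datum is simple of type $(\epsilon,\eta)$. At $v_0$, it says that $\epsilon=-b$.
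\end{proof}

\subsection{The global parameter}\label{sec:param}
Fix a descent $\alpha_0$ which is a sum of atoms $\psi_j$, $j\in J$, with repetitions allowed. Let $\omega_j$ be the multiplier of the side of $\psi_j$. Write $J=J_0\sqcup J_1$, where $J_1$ indexes the atoms $\psi_j=\Ind\,\Xi_j$ of kind II. Put $d_j=\dim\psi_j$ for $j\in J_0$, and $d_j=\dim\Xi_j$ for $j\in J_1$. In $\Ft^J$, with basis $(e_j)$, define
\[ \deg a=\sum_ja_jd_j\in\Ft,\qquad z=\sum_{j\in J_0}e_j,\qquad A=\Ft^J/\angles{z}. \]
Note that $\deg z\equiv n$. The kernel of $\deg$ is generated by the set $\mathcal X$ consisting of the $e_j$ with $d_j$ even, and of the $e_i+e_j$ with $i\neq j$ and $d_i,d_j$ odd.

We define families of parameters over $F_*$. They consist of a parameter $\psi_j^*$ of the same type and dimension as $\psi_j$ for $j\in J_0$, and of a parameter $\Xi_j^*$ of sign $b$ and dimension $d_j$ for $j\in J_1$.
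\begin{itemize}
\item The \emph{separating family} is taken from (b) and (c), in such a way that the $(\psi_j^*)_{E_*}$, $\Xi_j^*$ and $\Xi_j^{*\vee}$ are irreducible and pairwise distinct.
\item Choose also a character $\mu$, of the orthogonal type among $t_\pm$, whose restriction $\nu$ to $E_*$ is none of these. For $x\in\mathcal X$, the \emph{family degenerate along $x$} agrees with the separating one outside the support of $x$. For $j$ in the support, take $\Lambda_j$ from (c) of dimension $\lfloor d_j/2\rfloor$, with $\Lambda_j=0$ if $d_j=1$. The nonzero $\Lambda_j$ and their duals are to be distinct from each other and from all earlier choices. Put
\[ \psi_j^*=\Ind\,\Lambda_j\ [\oplus\,\mu]\quad(j\in J_0),\qquad \Xi_j^*=\Lambda_j\oplus\Lambda_j^\vee\ [\oplus\,\nu]\quad(j\in J_1), \]
where the bracketed summand is present when $d_j$ is odd.
\end{itemize}
All these parameters are elliptic.

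\begin{proposition}\label{prop:param}
There exist a quadratic extension $\dot E/\dot F$, a finite set $\Sigma$ of finite non-split places, $\dot\omega_j$-selfdual cuspidal representations $\dot\psi_j$ over $\dot F$ for $j\in J_0$, and conjugate-selfdual cuspidal representations $\dot\Xi_j$ over $\dot E$ for $j\in J_1$, with the following properties.
\begin{enumerate}
\item At each place of $\Sigma$ these objects localize to the given ones over $F$, or to one of the above families over $F_*$. The given ones occur at a place $v_0$. The separating family occurs at three places $u_1,u_2,u_3$. For each $x\in\mathcal X$, the family degenerate along $x$ occurs at a place $w_x$.
\item Every non-split place outside $\Sigma$ is finite. All the objects are unramified there, and the residue characteristic is large enough for the fundamental lemma in \cite{MW16}.
\end{enumerate}
\end{proposition}
\begin{proof}
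Choose $\dot F$ with the required completions, and with one more copy of $F_*$, at a place $u_0$. Choose $\dot\eta$ with the required components. If $\eta$ is a square, we take $\dot\eta=\dot\mu^2$. This is possible by the Grunwald-Wang theorem for characters of order dividing $4$. At $u_0$, prescribe for each $j$ an elliptic parameter of the right type or sign which is trivial on $\SU(2)$. Sums of characters and of representations from (a) will do.

Apply Lemma \ref{lem:glob} for each $j$, with a global simple datum which interpolates the local ones. Its hypotheses follow from \S\ref{sec:transfer}, except at $v_0$ when $j\in J_0$ and $\omega_j=\eta$. In that case, if $d_j$ is even, use Lemma \ref{lem:parity}. If $d_j$ is odd, then $(\det\psi_j)^2=\eta$, and we twist by $\dot\mu$ to reduce to $\omega=1$. This gives (1).

Let $R$ be the finite set of non-split places outside $\Sigma$ which are archimedean, or ramified for one of the objects, or of small residue characteristic. The bound on the characteristic depends only on $n$ and on the degree of the number field; we take the bound for twice the present degree. Choose a quadratic extension of $\dot F$ which splits at $\Sigma$ and has completion $\dot E_w$ at each $w\in R$. Base change all the objects to it \cite{AC89}, and replace $\Sigma$ by its inverse image. The representations remain cuspidal, since they are square-integrable at $u_1$. The places above $R$ are now split, so (2) holds.
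\end{proof}

For $j\in J_1$, let $\dot\psi_j$ be the automorphic induction of $\dot\Xi_j$. The isobaric sum
\[ \Psi=\boxplus_{j\in J}\,(\dot\psi_j)_{\dot E} \]
has distinct cuspidal constituents, as one sees at $u_1$. They are conjugate-selfdual, and they have sign $b$ by \cite[Theorem 2.4.10]{Mok15} applied at $u_1$. So $\Psi$ is a discrete generic parameter of the quasisplit unitary group $\dot G$.

Let $\dot\alpha_0$ be the pair obtained by placing each $\dot\psi_j$ on the side of $\psi_j$. For $a\in\Ft^J$, define $\dot\alpha_a$ by modifying the constituents with $a_j=1$: twist $\dot\psi_j$ by $\dot\eta$ if $j\in J_0$, and move it to the other side if $j\in J_1$. For $j\in J_1$, the determinant of $\dot\psi_j$ is $\dot\eta^{d_j}$ when $n$ is odd, and $1$ when $n$ is even. Therefore
\begin{equation}\label{eq:disc}
\disc\,\dot\alpha_a=\disc\,\dot\alpha_0\cdot\dot\eta^{\deg a}.
\end{equation}
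For $v\in\Sigma$, the localization $\dot\alpha_{a,v}$ is a descent of the tempered parameter $\Psi_v$.

Let $X$ be the character group of $A$. Attach to $e_j$ the generator of the global component group indexed by $(\dot\psi_j)_{\dot E}$ if $j\in J_0$, and by $\dot\Xi_j$ if $j\in J_1$. This identifies $X$ with the $\theta$-invariant characters of that group which are trivial on the central element. By localization, each $\sigma\in\Pi_{\Psi_v}^\theta$ defines a character $\xi_\sigma\in X$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item At $u_1,u_2,u_3$, the map $\sigma\mapsto\xi_\sigma$ is a bijection onto $X$.
\item At $v_0$ it is injective, and $\angles{\dot\alpha_{a,v_0},\sigma}=\angles{\alpha_0,\sigma}\,\xi_\sigma(a)$.
\item At $w_x$ its image is $\{\xi\in X:\xi(x)=1\}$, and $m(\dot\alpha_{a+x,w_x})=m(\dot\alpha_{a,w_x})$ for all $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
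At $u_1,u_2,u_3$, the local and global component groups coincide, which gives (1). At $v_0$, the operation $e_j$ exchanges the two atoms above an orbit $o$ if $\psi_j$ has kind I or II, and then $\xi_\sigma(e_j)=\rho_\sigma(o)$. If $\psi_j$ has kind III, it changes nothing and $\xi_\sigma(e_j)=1$. Every orbit occurs, which gives (2).

Consider $w_x$, and let $j$ lie in the support of $x$. The constituents $\Lambda_j$ and $\Lambda_j^\vee$ contribute equal signs to $\xi_\sigma(e_j)$. Hence $\xi_\sigma(e_j)$ is $1$ for even $d_j$, and $\rho_\sigma(x_\nu)$ for odd $d_j$. The sign $\rho_\sigma(x_\nu)$ and the values on the other basis vectors are subject only to $\xi_\sigma(z)=1$. This determines the image.

For the same $j$, the operation $e_j$ either fixes $\Ind\,\Lambda_j$ or moves two copies of it. When $d_j$ is odd, it also exchanges $\mu$ with $\mu\eta$, or moves $\mu\oplus\mu\eta$ to the other side. So it changes $m_{\{\nu\}}$ when $d_j$ is odd, and no other invariant. The support of $x$ contains an even number of indices with $d_j$ odd, which gives (3).
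\end{proof}

\section{The character relations}\label{sec:main}
\subsection{The global identity}
Keep the setting of \S\ref{sec:param}. We use test functions subject to three conditions:
\begin{itemize}
\item at $v\in\Sigma$, the support is very regular;
\item at $u_1$, the support is moreover elliptic;
\item at the non-split places outside $\Sigma$, the function is the unit.
\end{itemize}
On an endoscopic group, call a function \emph{admissible} if it satisfies the same conditions and is symmetric at every place. By (T1) and the fundamental lemma, the transfers of our test functions are multiples of admissible functions. Let $\mathcal F_v$, for $v\in\Sigma$, be the resulting space of test functions on the twisted unitary group.

\begin{lemma}\label{lem:factor}
Let $H$ be a simple elliptic datum of $(\tGL(m),\dot\omega)$, and let $c$ be a Hecke class of $\GL(m)$. Suppose that $S_c^H$ does not vanish on admissible functions. Then $c$ is the class of an $\dot\omega$-selfdual isobaric representation $\dot\psi$, and for admissible $f'$ one has
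\[ S^H_c(f')=S^\Sigma(f'^{\,\Sigma})\prod_{v\in\Sigma}S_v(f'_v) \]
for certain linear forms $S^\Sigma$ and $S_v$. For $v\neq u_1$, they satisfy $S_v(f_v^H)=\Theta_{\tilde{\dot\psi}_v}(f_v)$.
\end{lemma}
\begin{proof}
Every admissible $f'$ is the transfer of some $f$ on $\tGL(m)$ with $f_{u_1}$ pure for $H$. This follows from (T3) at $u_1$, from (T2) at the other places of $\Sigma$ and at the split places, and from the fundamental lemma elsewhere. For such $f$, the formulas \eqref{eq:pure} and \eqref{eq:GL} give
\[ S_c^H(f^H)\doteq\prod_v\Theta_{\tilde{\dot\psi}_v}(f_v). \]
The product is not identically zero. Hence each of its factors at $v\in\Sigma$ depends only on $f_v^H$.
\end{proof}

\begin{proposition}\label{prop:global}
There are a character $\xi_0\in X$, nonzero constants $\varepsilon(\sigma_\Sigma)$ and linear forms $D_{v,a}$ on $\mathcal F_v$ such that
\begin{equation}\label{eq:global}
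\sum_{\substack{\sigma_\Sigma\in\prod_{v\in\Sigma}\Pi^\theta_{\Psi_v}\\ \prod_v\xi_{\sigma_v}=\xi_0}}\varepsilon(\sigma_\Sigma)\bigotimes_{v\in\Sigma}\Theta_{\tilde\sigma_v}
=\sum_{a\in A}\ \bigotimes_{v\in\Sigma}D_{v,a}.
\end{equation}
Suppose the term indexed by $a$ is nonzero. Lift $a$ to $\Ft^J$, with $\deg a=0$ if $n$ is odd. Then for every $v\in\Sigma\smallsetminus\{u_1\}$, the distribution $D_{\dot\alpha_{a,v}}$ is defined and $D_{v,a}\doteq D_{\dot\alpha_{a,v}}$.
\end{proposition}
\begin{proof}
We apply \eqref{eq:STF} to $\dot G\theta$ and the class $c$ of $\Psi$.

Consider the left-hand side. Since $\Psi$ is discrete, $c$ does not come from a proper Levi subgroup. So $I_c$ is the twisted trace on the part of the discrete spectrum attached to $\Psi$. By \cite[Theorem 2.5.2]{Mok15}, a member of the global packet occurs there once if the product of its labels is trivial, and does not occur otherwise. A member which is not $\theta$-stable contributes nothing to the twisted trace. A $\theta$-stable member which occurs contributes a nonzero multiple of the product of its local twisted characters.

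Outside $\Sigma$ the components are fixed: the packet is a singleton at a split place, and the unit selects the spherical member at the other places. Let $\xi_0$ be the product of their labels. Fix the test function at the split places so that the twisted characters there do not vanish on it. We obtain the left-hand side of \eqref{eq:global}.

The right-hand side of \eqref{eq:STF} is a sum of terms
\[ \iota(G')\,(S^{G^+}_{c^+}\otimes S^{G^-}_{c^-})(f^{G'}), \]
where $c^\pm$ is a class of $\GL(n^\pm)$ and $c^+\oplus c^-$ has base change $c$. Apply Lemma \ref{lem:factor} to both factors, extending by continuity at the archimedean places. A nonzero term is then a decomposable tensor on $\bigotimes\mathcal F_v$. Moreover $c^\pm$ is the class of an $\dot\omega_\pm$-selfdual representation $\dot\psi^\pm$, and the base change of $\dot\psi^+\boxplus\dot\psi^-$ is $\Psi$.

By \cite[Chapter 3, Theorem 4.2]{AC89}, this sum has one cuspidal constituent for each $j\in J$. It is $\dot\psi_j$ or $\dot\psi_j\dot\eta$, and these coincide for $j\in J_1$. For $j\in J_0$, the constituent is $\dot\omega_j$-selfdual and is not isomorphic to its twist by $\dot\eta$. So it can only lie on the side of $\psi_j$. Thus $(\dot\psi^+,\dot\psi^-)=\dot\alpha_a$ for some $a\in\Ft^J$, and $a$ determines the datum. Call the corresponding term $T_a$. Its local factors are as stated, again by Lemma \ref{lem:factor}.

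It remains to index the terms by $A$. Let $n$ be odd. The data with discriminants $\chi$ and $\chi\dot\eta$ are equivalent, so we may choose representatives with discriminant $\disc\,\dot\alpha_0$. By \eqref{eq:disc}, only the $a$ with $\deg a=0$ occur. They map bijectively to $A$, since $\deg z=1$.

Let $n$ be even. The classes of $\dot\alpha_{a+z}$ are those of $\dot\alpha_a$ twisted by the automorphic character $\kappa$ of $G'$. So $T_{a+z}$ is obtained from $T_a$ by replacing $f^{G'}$ with $\kappa f^{G'}$. By (T4), $T_{a+z}=\pm T_a$, and we combine these two terms.
\end{proof}

\subsection{A lemma on tensors}
\begin{lemma}\label{lem:tensor}
Let $A$ be a finite elementary abelian $2$-group with dual $X$. For $v$ in a finite set $\Sigma$, let $(\Theta_\sigma)_{\sigma\in P_v}$ be a nonempty finite family of linearly independent forms on a vector space $\mathcal F_v$, together with a map $P_v\to X$, $\sigma\mapsto\xi_\sigma$. Assume that this map is bijective for three indices $u_1,u_2,u_3$, and that an identity of the form \eqref{eq:global} holds.

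Then no term on its right-hand side vanishes. Moreover there is a bijection $y:A\to A$ with $y(0)=0$ such that, after rescaling the $\Theta_\sigma$,
\[ D_{v,a}\doteq\sum_{\sigma\in P_v}\xi_\sigma(y(a))\,\Theta_\sigma\qquad\text{for all }a\in A\text{ and }v\neq u_1,u_2 . \]
\end{lemma}
\begin{proof}
Let $W_i$ be the span of the $\Theta_\sigma$ at $u_i$, for $i=1,2$. It is graded by $X$, with pieces of dimension one. At each other index $v$, choose vectors $f_\sigma\in\mathcal F_v$ dual to the $\Theta_\sigma$.

Evaluate \eqref{eq:global} on one such vector at each $v\neq u_1,u_2$. The left-hand side becomes an element of $W_1\otimes W_2$ with a monomial matrix, of rank $|A|$. The right-hand side is a sum of $|A|$ tensors of rank at most one. Hence none of them vanishes, and $(D_{u_i,a})_{a\in A}$ is a basis of $W_i$ for $i=1,2$. In particular, all the numbers $c_v(a,\sigma)=D_{v,a}(f_\sigma)$ are nonzero.

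Now replace the vector at one index $v$ by a vector killed by all the $\Theta_\sigma$. The left-hand side vanishes. By linear independence, every $D_{v,a}$ kills this vector. Thus
\[ D_{v,a}=\sum_{\sigma\in P_v}c_v(a,\sigma)\,\Theta_\sigma\qquad(v\neq u_1,u_2). \]
Rescale the $\Theta_\sigma$ so that $c_v(0,\sigma)=1$.

Fix $\sigma_v^0\in P_v$ for each $v\neq u_1,u_2$. Let $B:W_2^*\to W_1$ be the isomorphism obtained by evaluating on the $f_{\sigma_v^0}$. Let $B_{v,\sigma}$ be obtained in the same way, with $\sigma$ in place of $\sigma_v^0$ at the single index $v$. The operator
\[ N_{v,\sigma}=B_{v,\sigma}B^{-1}\in\mathrm{End}(W_1) \]
has two descriptions. From the left-hand side, it is homogeneous of degree $\xi_\sigma\xi_{\sigma_v^0}$. From the right-hand side, it is diagonal in the basis $(D_{u_1,a})$, with eigenvalues $c_v(a,\sigma)/c_v(a,\sigma_v^0)$. Its eigenvalue at $a=0$ is $1$.

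The algebra of diagonal operators has dimension $|X|$. Taking $v=u_3$, we see that it contains an invertible homogeneous element of each degree. So it is graded, with pieces of dimension one. Let $N_\xi$ be its element of degree $\xi$ with eigenvalue $1$ at $a=0$. By uniqueness, $N_\xi N_{\xi'}=N_{\xi\xi'}$. Hence the eigenvalue of $N_\xi$ at $a$ is $\xi(y(a))$ for a unique $y(a)\in A$. The map $y$ is injective because the $N_\xi$ span all diagonal operators, and $y(0)=0$.

Finally $N_{v,\sigma}=N_{\xi_\sigma\xi_{\sigma_v^0}}$, again by uniqueness. This gives
\[ c_v(a,\sigma)=c_v(a,\sigma_v^0)\,\xi_{\sigma_v^0}(y(a))\cdot\xi_\sigma(y(a)), \]
as required.
\end{proof}

The lemma applies to Proposition \ref{prop:global}, by Lemma \ref{lem:local} (1). At $u_1$ the twisted characters are independent on elliptic functions, because $\Psi_{u_1}$ is a discrete parameter.

\begin{corollary}\label{cor:exist}
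The distribution $D_\alpha$ is defined for every descent $\alpha$, for all $E/F$ and all $n$.
\end{corollary}
\begin{proof}
The term $a=0$ of \eqref{eq:global} is nonzero, so $D_{\alpha_0}$ is defined. Here $\alpha_0$ is an arbitrary sum of atoms. The general case follows from Lemma \ref{lem:ind}.
\end{proof}

\begin{proposition}\label{prop:y}
One has $y(a)=a$ for every $a\in A$ which has a representative of degree $0$.
\end{proposition}
\begin{proof}
Let $\deg a=0$ and $x\in\mathcal X$. By Lemma \ref{lem:local} (3) and Corollaries \ref{cor:same} and \ref{cor:exist}, we have $D_{w_x,a+x}\doteq D_{w_x,a}$. By Lemma \ref{lem:tensor}, the sign $\xi_\sigma(y(a+x)-y(a))$ is therefore independent of $\sigma\in\Pi^\theta_{\Psi_{w_x}}$. These $\xi_\sigma$ are all the characters of $A$ trivial on $x$. Hence $y(a+x)-y(a)$ is $0$ or $x$ in $A$. Since $y$ is injective, it is $x$. Now use $y(0)=0$ and the fact that $\mathcal X$ generates the kernel of $\deg$.
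\end{proof}

\subsection{The relations for unitary groups}
\begin{theorem}\label{thm:main}
Let $\phi$ be a selfdual tempered parameter of the quasisplit unitary group $G$.
\begin{enumerate}
\item The parameter $\phi$ has descents. Their distributions $D_\alpha$ span the same space as the twisted characters of the members of $\Pi_\phi^\theta$.
\item Let $\chi$ be the discriminant of a descent of $\phi$. One can choose the extensions $\tilde\sigma$, for $\sigma\in\Pi_\phi^\theta$, so that for every descent $\alpha$ of $\phi$ with discriminant $\chi$,
\[ (S_{\alpha^+}\otimes S_{\alpha^-})(f^{G'})=c(\alpha)\sum_{\sigma\in\Pi_\phi^\theta}\angles{\alpha,\sigma}\,\Theta_{\tilde\sigma}(f). \]
Here $f\in C_c^\infty(\tilde G(F))$ has very regular support, and $c(\alpha)$ is a nonzero constant.
\end{enumerate}
\end{theorem}
\begin{proof}
The parameter $\phi$ is invariant under duality and under Galois conjugation. Let $\phi_0$ be the sum of its constituents which lie under an atom. This includes all the good ones, and $\phi_0$ has a descent which is a sum of atoms.

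Let $\Xi$ be any other constituent. Either its Galois orbit is not selfdual, or $\Xi$ is conjugate-selfdual of sign $-b$, and then it has even multiplicity. Hence $\phi=\tau_E\oplus\phi_0\oplus\tau_E^\vee$ for a parameter $\tau$ of $F$, where $\tau_E$ has no good constituent. In particular $\phi$ has descents.

Exchanging atoms shows that every element of $\Ft^{O_\phi}$ is the invariant $m$ of a sum of atoms above $\phi_0$. By Corollary \ref{cor:same}, it suffices to treat the descents of $\phi$ obtained by adding $\tau\oplus\tau^\vee$ to the side $+$ of such a sum. Induction from $\pi_{\tau_E}\boxtimes\sigma_0$ is a bijection $\Pi_{\phi_0}^\theta\to\Pi_\phi^\theta$ which preserves labels. By Lemma \ref{lem:ind}, we may therefore assume that $\phi=\phi_0$.

Take a sum of atoms $\alpha_0$ of discriminant $\chi$, and globalize it as in \S\ref{sec:param}. Every descent $\alpha$ has the same invariant $m$ as some $\dot\alpha_{a,v_0}$, and then $D_\alpha\doteq D_{\dot\alpha_{a,v_0}}$. By \eqref{eq:disc}, its discriminant is $\chi$ exactly when $\deg a=0$. For such $a$, Proposition \ref{prop:global}, Lemma \ref{lem:tensor} and Proposition \ref{prop:y} give
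\[ D_{\dot\alpha_{a,v_0}}\doteq\sum_{\sigma\in\Pi_\phi^\theta}\xi_\sigma(a)\,\Theta_{\tilde\sigma}, \]
with extensions independent of $a$. Multiply $\tilde\sigma$ by $\angles{\alpha_0,\sigma}$ and use Lemma \ref{lem:local} (2). This proves (2).

By (2), every $D_\alpha$ lies in the span of the twisted characters. Conversely, the characters $\xi_\sigma$ at $v_0$ are distinct and $y$ is a bijection. So the matrix $(\xi_\sigma(y(a)))_{a\in A,\sigma}$ has rank $|\Pi_\phi^\theta|$. By Lemma \ref{lem:tensor}, the $D_{v_0,a}$ span the whole space. This proves (1).
\end{proof}

By the twisted Weyl integration formula, as in \cite[\S5.3]{Li13}, part (2) is equivalent to the pointwise identity \eqref{eq:intro}.

\begin{remark}
The restriction of $\disc\,\alpha$ to $E$ is $\det\phi$. So at most two discriminants $\chi$ and $\chi\eta$ occur for a given $\phi$. For odd $n$ they give equivalent endoscopic data, by Lemma \ref{lem:data}. For even $n$, both occur only if $\phi$ has a good constituent of odd dimension. Outside this last case, one normalization of the $\tilde\sigma$ serves for all the endoscopic data.
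\end{remark}

\paragraph{The pairing}
Let $\sigma$ be a $\theta$-stable square-integrable representation of $G(F)$. Let $\alpha=(\alpha^+,\alpha^-)$ be any tempered parameter of an elliptic endoscopic datum of $\tilde G$. In analogy with \cite{GS98,Li13}, put
\[ R(\tilde\sigma,\alpha)=\int\overline{I(\tilde\sigma,\delta)}\ \sum_\gamma\Delta(\gamma,\delta)\,S(\alpha^+,\gamma^+)\,S(\alpha^-,\gamma^-)\,\mathrm d\delta . \]
The integral is taken over the very regular elliptic classes of $\tilde G(F)$, for the measure which defines the elliptic inner product.

\begin{corollary}\label{cor:pairing}
One has $R(\tilde\sigma,\alpha)\neq0$ if and only if the parameter of $\sigma$ is $(\alpha^+\oplus\alpha^-)_E$.
\end{corollary}
\begin{proof}
Put $\phi=(\alpha^+\oplus\alpha^-)_E$. By \eqref{eq:intro}, the inner sum is a linear combination of the twisted characters of the members of $\Pi_\phi^\theta$, in which every coefficient is nonzero. Apply the orthogonality relations recalled in \S\ref{sec:not}.
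\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar13} J.~Arthur. \emph{The endoscopic classification of representations: orthogonal and symplectic groups}. AMS Colloquium Publications 61, 2013.
\bibitem{AC89} J.~Arthur and L.~Clozel. \emph{Simple algebras, base change, and the advanced theory of the trace formula}. Annals of Mathematics Studies 120, 1989.
\bibitem{AGIKMS} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W.~Shin. Local intertwining relations and co-tempered $A$-parameters of classical groups. arXiv:2410.13504.
\bibitem{CC09} G.~Chenevier and L.~Clozel. Corps de nombres peu ramifi\'es et formes automorphes autoduales. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem{Cl87} L.~Clozel. Characters of non-connected, reductive $p$-adic groups. \emph{Canad. J. Math.} 39, 1987.
\bibitem{GGP12} W.~T.~Gan, B.~H.~Gross and D.~Prasad. Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups. \emph{Ast\'erisque} 346, 2012.
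\bibitem{GI16} W.~T.~Gan and A.~Ichino. The Gross-Prasad conjecture and local theta correspondence. \emph{Invent. Math.} 206, 2016.
\bibitem{GS98} D.~Goldberg and F.~Shahidi. On the tempered spectrum of quasi-split classical groups. \emph{Duke Math. J.} 92, 1998.
\bibitem{HD26} C.~Halleck-Dub\'e. The weighted fundamental lemma for non-split groups. arXiv:2611.26750.
\bibitem{Ka22} T.~Kaletha. On the local Langlands conjectures for disconnected groups. arXiv:2210.02519.
\bibitem{KM26} T.~Kaletha and P.~Mezo. On the refined local Langlands conjecture for discrete $L$-parameters of inner forms of quasi-split disconnected real reductive groups. arXiv:2605.06922.
\bibitem{KS99} R.~Kottwitz and D.~Shelstad. Foundations of twisted endoscopy. \emph{Ast\'erisque} 255, 1999. Corrections in arXiv:1201.5658.
\bibitem{Kr77} J.~B.~Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra Appl.} 18, 1977.
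\bibitem{Li13} W.-W.~Li. On a pairing of Goldberg-Shahidi for even orthogonal groups. \emph{Represent. Theory} 17, 2013.
\bibitem{Me16} P.~Mezo. Tempered spectral transfer in the twisted endoscopy of real groups. \emph{J. Inst. Math. Jussieu} 15, 2016.
\bibitem{Moe14} C.~M\oe glin. Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands. \emph{Contemp. Math.} 614, 2014.
\bibitem{MW16} C.~M\oe glin and J.-L.~Waldspurger. \emph{Stabilisation de la formule des traces tordue}. Progress in Mathematics 316--317, 2016.
\bibitem{MW18} C.~M\oe glin and J.-L.~Waldspurger. La formule des traces locale tordue. \emph{Mem. Amer. Math. Soc.} 251, 2018.
\bibitem{Mok15} C.~P.~Mok. Endoscopic classification of representations of quasi-split unitary groups. \emph{Mem. Amer. Math. Soc.} 235, 2015.
\bibitem{Oi26} M.~Oi. Twisted endoscopic character relation for toral supercuspidal $L$-packets of classical groups. arXiv:2603.15113.
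\bibitem{Ta26} Y.~Takanashi. Endoscopic description of the local Langlands correspondence for $\mathrm G_2$. arXiv:2609.19439.
\end{thebibliography}

\end{document}
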